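# Sharp bounds for the singular times in the thin Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the thin Stefan problem in $\mathbb R^{n+1}\times\mathbb R$ with an obstacle of class $C^{k,\gamma}$, $k\ge4$. Carducci, Colombo and Torres-Latorre proved that the free boundary is regular at almost every time if $n+1\le4$. We prove that, in every dimension, the singular times have Hausdorff dimension at most $n/(k+\gamma-1)$, and we show that this bound is optimal. Generic regularity holds for all $C^{k,\gamma}$ obstacles if and only if $n+1\le k$. For smooth obstacles, in any dimension, the free boundary is $C^\infty$ outside a set of times of dimension zero.

## 1. Introduction

After a Duvaut transform, the melting of a sheet of ice lying on water is described by the time-monotone parabolic Signorini problem

$$
\begin{cases}
\partial_tu-\Delta u=0,\quad \partial_tu>0&\text{in }Q_1\cap\{x_{n+1}>0\},\\
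\min\{-\partial_{n+1}u,\,u-\varphi\}=0&\text{on }Q_1\cap\{x_{n+1}=0\},\\
u(x',x_{n+1},t)=u(x',-x_{n+1},t)&\text{in }Q_1=B_1\times(-1,0].
\end{cases}\tag{1.1}
$$

This is the *thin Stefan problem* of [CCT26]. As there, the obstacle satisfies

$$\varphi\in C^{k,\gamma}(B_1'),\qquad k\ge4,\quad\gamma\in(0,1),\quad\ell:=k+\gamma.\tag{1.2}$$

The ice is the contact set $\Lambda=\{x_{n+1}=0,\ u=\varphi\}$, and the melting front is its relative boundary $\Gamma$. By [DGPT17, PZ19], the points of frequency $3/2$ form a $C^{1,\alpha}$ hypersurface. The other points of $\Gamma$ form the *singular set* $\Sigma$. We study its projection $\pi_t(\Sigma)$ on the time axis and its time slices $\Sigma_t$.

*Generic regularity* is the statement that $\pi_t(\Sigma)$ has measure zero. It was proved for $n+1=2$ in [FR21], and for $n+1\le4$ by Carducci, R. Colombo and Torres-Latorre [CCT26, Theorem 1.3]. For smooth obstacles, [CCT26] bounds $\dim_{\mathcal H}\pi_t(\Sigma)$ by $0$ if $n+1=2$ and by $1/2$ if $n+1=3$. For $n+1\ge5$ it gives $\dim_{\mathcal H}\Sigma_t\le n-3$ for almost every $t$, and it identifies the points of frequency $2$ as the obstruction to going further.

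For the classical Stefan problem, generic regularity was proved up to dimension three in [FRS24] and in dimension four in [Col25]. Long [Lon26] recently showed that, for smooth coefficients, the singular times of that problem have dimension zero in every dimension; the top stratum is credited there to G. Colombo and Figalli. That work does not cover (1.1), and we do not use it.

### 1.1. Main results

Our first result holds in every dimension.

**Theorem 1.1.** *Let $u$ solve (1.1), with $\varphi$ satisfying (1.2).*

*i) If $n+1\le k$, then*
$$\dim_{\mathcal H}\pi_t(\Sigma)\le\frac n{k+\gamma-1}<1.$$

*ii) If $n+1>k$, then $\dim_{\mathcal H}\Sigma_t\le n+1-k-\gamma$ for almost every $t$.*

Neither bound can be improved.

**Theorem 1.2.** *For all $n\ge1$, $k\ge4$ and $\gamma\in(0,1)$ there is a solution of (1.1), with $\varphi$ satisfying (1.2), such that:*

*i) if $n+1\le k$, then $\dim_{\mathcal H}\pi_t(\Sigma)=n/(k+\gamma-1)$;*

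*ii) if $n+1>k$, then $\dim_{\mathcal H}\Sigma_t\ge n+1-k-\gamma>0$ for all $t$ in an interval.*

*There are also solutions with $\varphi\in C^\infty$ and uncountably many singular times.*

Thus generic regularity holds for all $C^{k,\gamma}$ obstacles exactly when $n+1\le k$. For smooth obstacles, including $\varphi\equiv0$, there is no restriction on the dimension.

**Theorem 1.3.** *Let $n\ge1$ and let $u$ solve (1.1) with $\varphi\in C^\infty(B_1')$. Then $\dim_{\mathcal H}\pi_t(\Sigma)=0$. For every $t_0\in(-1,0)\setminus\pi_t(\Sigma)$, the set $\Gamma\cap\{t=t_0\}$ is an $(n-1)$-dimensional $C^\infty$ manifold.*

We do not know whether the singular times are locally finite when $\varphi$ is analytic. See [FHW26] for a result of that kind in mean curvature flow.

### 1.2. Strategy of the proofs

By [CCT26], $\Sigma=\Gamma_2\cup\Gamma_3$, where the index is the frequency. The cubic points lie on the critical set of a $C^{k-1,\alpha}$ graph, so a Sard theorem applies to them. No such graph is known for the quadratic points.

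**Quadratic points.** We first replace $u$, at a small scale, by a solution $v$ with zero obstacle. Singular points of $u$ become almost singular points of $v$. Behind such a point, the free boundary of $v$ is smooth in a wide paraboloid, with constants that deteriorate more slowly than any power.

We then compare the translates $v(z+\cdot)$ as $z$ ranges over a cluster of almost singular points. Their differences solve a linear equation with a quadratic error. By induction, they depend polynomially on $z$, up to errors of high order. This yields polynomial relations among the points of the cluster, and a semialgebraic Sard lemma confines their times to a bounded number of very short intervals. The outcome is as follows.

| Set | Dimension | Length of the time intervals at scale $h$ | Dimension of $\pi_t$ |
|---|---|---|---|
| $\Gamma_2$ | $\le n-1$ | $h^{\ell-\varepsilon}$ | $\le(n-1)/\ell$ |
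| $\Gamma_3$ | $\le n$ | $h^{\ell-1-\varepsilon}$ | $\le n/(\ell-1)$ |

**Optimality.** Given $T\in C^{k-1,\gamma}$, we choose the initial ice density by a fixed point argument, so that all degenerate critical points of $T$ give singular points. We then take for $T$ a function of Whitney's type [Whi35].

Several ideas are borrowed. Lemma 2.3 is a variant of Yomdin's proof of Sard's theorem [Yom83]. Lemma 3.1 is a capacity argument as in [FRS24, CCT26], and Lemma 3.3 is a three-scale estimate in the spirit of [Sim83]. Regularity scales are used as in [CN13], and translates centred at different singular points are compared as in [Zaa06]. The function $w_z$ of Section 5 is Alinhac's good unknown [Ali89].

### 1.3. Organization of the paper

Sections 2 and 3 contain preliminaries and linear estimates. Sections 4 and 5 treat solutions with zero obstacle, and Section 6 applies the results to $\Gamma_2$. The examples are built in Section 7, and the theorems are proved in Section 8.

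## 2. Preliminaries

### 2.1. Notation

We write $\mathbf H=\Delta-\partial_t$, $Q_r=B_r\times(-r^2,0]$ and $\mathscr C_r=B_r\times(-r^2,r^2)$. A prime on a set denotes its intersection with $\{x_{n+1}=0\}$. Thin points are written $z=(x',t)\in\mathbb R^n\times\mathbb R$, and $e_t$ is the unit time vector. We set $v^z=v(z+\cdot)$ and $v(r\,\cdot)(x,t)=v(rx,r^2t)$.

The set $\mathcal P_2^+$ consists of the $2$-homogeneous harmonic polynomials that are even in $x_{n+1}$ and nonnegative on the thin space. A nonzero element has nonzero trace.

Let $f=f(x)$ be bounded. An *$f$-solution* is a continuous even function $w$, nonnegative on the thin space, with $\mathbf Hw\le f$ in distributions and $\mathbf Hw=f$ off $\Lambda(w):=\{w=0\}'$. Its free boundary is $\Gamma(w)$. A *model solution* is a $0$-solution that is nondecreasing in time.

We often use the conditions

$$|\mathbf Hw|\le g\ \text{ off }\Lambda,\qquad\mathbf Hw_\pm\ge-g\ \text{ everywhere}.\tag{2.1}$$

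They hold for the difference of an $f_1$-solution and an $f_2$-solution, with $g=|f_1-f_2|$ and $\Lambda$ the union of the contact sets. Indeed, where one solution exceeds the other, it is off its own contact set. If $w$ is continuous and vanishes on $\Lambda$, the first condition implies the second, by Kato's inequality.

### 2.2. Known results on the singular set

Let $z=(x_0',t_0)\in\Gamma$. Let $q$ be the Taylor polynomial of degree $k$ of $\varphi(x_0'+\cdot)$, and $\widetilde q$ its even harmonic extension. Then
$$\widetilde u_z:=u^z-\varphi(x_0'+x')+q-\widetilde q$$
is an $f$-solution with $|f|\le C|x|^{\ell-2}$, and its trace is that of $u^z-\varphi(x_0'+\cdot)$. We use the following facts in $\{t<0\}$.

**(K1)** $\Sigma=\Gamma_2\cup\Gamma_3$, and locally $\partial_tu\ge c|x_{n+1}|$. Near each free boundary point, $\Lambda=\{t\le\tau(x')\}$ with $\tau\in C^1$ [CCT26, Lemmas 2.1, 2.2 and Proposition 6.1].

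**(K2)** $\Gamma_2$ has parabolic Hausdorff dimension at most $n-1$ [CCT26, Proposition 11.2]. It is $\sigma$-compact, by upper semicontinuity of the frequency. For $z\in\Gamma_2$ there is $p_z\in\mathcal P_2^+\setminus\{0\}$ with $\|\widetilde u_z-p_z\|_{L^\infty(Q_r)}=o(r^2)$. The map $z\mapsto p_z$ is continuous, and the error is uniform on compact subsets of $\Gamma_2$. See [DGPT17, Chapters 12–14] and [CCT26, Proposition 3.1 and Remark 4.7].

**(K3)** For each $\alpha<\gamma$, locally $\Gamma_3\subseteq\{t=T(x'),\ \nabla T(x')=0\}$ for some $T\in C^{k-1,\alpha}$ [CCT26, Proposition 10.4].

### 2.3. Solutions with zero obstacle

Let $G$ be the backward heat kernel, and put
$$H(r,v)=\frac1{r^2}\int_{-r^2}^0\int_{\mathbb R^{n+1}}v^2G,\qquad v_*=\operatorname{Re}(x_n+i|x_{n+1}|)^{3/2}.$$
We recall three facts from [DGPT17, PZ19].

**(Z1)** For a $0$-solution $v$, the quantities $|\nabla v|$, $|\partial_tv|$ and a Hölder norm of $\nabla_{x'}v$ are locally bounded by $C\|v\|_{L^\infty}$.

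**(Z2)** (Poon's formula.) For a nonzero $0$-solution of polynomial growth in a strip, $\log H(r,v)$ is convex in $\log r$. If it is affine with slope $2\lambda$, then $v$ is $\lambda$-homogeneous for $t<0$. If $0\in\Gamma(v)$, the slope is at least $3$.

**(Z3)** A nonzero homogeneous model solution in $\{t<0\}$ of degree in $(1,2]$ either belongs to $\mathcal P_2^+$ or is a positive multiple of $v_*$, up to a rotation of the thin space.

The next lemma is a standard barrier argument; compare [DGPT17, Chapter 11]. Put $c_n=(32(n+2))^{-1/2}$.

**Lemma 2.1.** *Let $w$ be continuous in $\mathscr C_1$. Suppose that $w\ge-\varepsilon$, that $w\ge\varepsilon$ where $|x_{n+1}|\ge c_n$, and that $\mathbf Hw\le\varepsilon$ off $\{w\ge0\}'$. Then $w\ge0$ in $\mathscr C_{1/2}$.*

*Proof.* Let $(\bar x,\bar t)\in\mathscr C_{1/2}$ with $|\bar x_{n+1}|<c_n$. In $\{|x'-\bar x'|<\frac14,\ |x_{n+1}|<c_n,\ \bar t-\frac1{16}<t\le\bar t\}$ consider
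$$w+32\varepsilon\big(|x'-\bar x'|^2+\bar t-t-(n+2)x_{n+1}^2\big).$$
It is nonnegative on the parabolic boundary and on $\{w\ge0\}'$, and supercaloric elsewhere. Hence it is nonnegative at $(\bar x,\bar t)$. ∎

In particular, let $w_i$ be $f_i$-solutions in $\mathscr C_2$ with $|w_1-w_2|\le\varepsilon$, $|f_1-f_2|\le\varepsilon$ and $\partial_tw_2\ge m|x_{n+1}|$. If $s:=2\varepsilon/(c_nm)\le1$, then

$$w_2(x,t-s)\le w_1(x,t)\le w_2(x,t+s)\quad\text{in }\mathscr C_{1/2}.\tag{2.2}$$

We also need the smoothness theorem of [BSZ17] in quantitative form. Write $x'=(x'',x_n)$.

**Lemma 2.2.** *There are $\varepsilon_0,c_0>0$ and $C_j$, depending only on $n$ and $j$, with the following property. Let $v$ be a model solution with $|v-v_*|\le\varepsilon_0$ in $\mathscr C_2$. Then in $\mathscr C_{c_0}$ we have $\Lambda(v)=\{x_n\le g(x'',t)\}'$ and*
$$v=d^{3/2}A(x'',t,d,\vartheta),\qquad\text{where }x_n-g+i|x_{n+1}|=de^{i\vartheta},\quad\vartheta\in[0,\pi].$$
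*Moreover $\|g\|_{C^j}+\|A\|_{C^j}\le C_j$ for all $j$, and $A(x'',t,0,0)\ge\frac12$. If $\partial_tv\ge m|x_{n+1}|$ in $\mathscr C_2$, then $\partial_tg\le-c_0m$.*

*Proof.* As $\varepsilon_0\to0$, we have $\nabla_{x'}v\to\nabla_{x'}v_*$ locally uniformly, by (Z1). Also $\partial_tv\to0$ locally uniformly, since it is nonnegative, subcaloric by (2.1), and small in $L^1$. Lemma 2.1, applied to increments of $v$, gives $\partial_ev\ge\partial_tv\ge0$ in $\mathscr C_{1/2}$ for all thin unit vectors with $e\cdot e_n\ge\frac12$. So $g$ exists and is uniformly Lipschitz in $(x'',t)$, and $\nabla_{x'}v$ and $\partial_tv$ vanish continuously on $\Lambda(v)$. Comparison with translates of $v_*$ shows that $g\to0$. Lemma 2.1 applied to $v(x-c_0mse_n,t+s)-v(x,t)$, for small $s>0$, gives the last assertion.

The derivatives of $g$ are, up to sign, the values on $\Gamma(v)$ of $\partial_iv/\partial_nv$ and $\partial_tv/\partial_nv$. These quotients are Hölder continuous by the boundary Harnack inequality for Lipschitz slits [PS14], so $g\in C^{1,\alpha}$. By [BSZ17, Theorem 3], if in addition $g$ is in the parabolic Hölder class $H^{j+1+\alpha}$, then so are the quotients along $\Gamma(v)$. Both results are a priori estimates, and $\partial_nv\ge c$ at their reference points. Iteration gives $\|g\|_{C^j}\le C_j$.

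Let $\sigma$ be the signed spatial distance to $\Gamma(v)$ in the thin space. By [BSZ17, Theorem 4], at each free boundary point and for every $j$,
$$v=\operatorname{Re}(\sigma+i|x_{n+1}|)^{1/2}\,\big(P_j+O(\operatorname{dist}_{\rm par}^{\,j})\big)$$
in a backward cylinder. Here $P_j$ is a polynomial in $x'$, $t$ and $(\sigma^2+x_{n+1}^2)^{1/2}$, and all bounds are uniform. The quotient $\sigma/(x_n-g)$ is smooth and positive.

Now fix a box of side $cd^2$ in the variables $(x'',t,d,\vartheta)$. On it, $F=d^{-1/2}v$ is within $C_jd^j$ of a function with bounded derivatives. Interior and flat boundary estimates give $|D^iF|\le C_id^{-2i}$. Interpolation yields $|D^iF|\le C(1+d^{j/2-2i})$, which is bounded for $j=4i$. So $F$ is smooth up to $d=0$. It vanishes there because $|v|\le Cd$, and hence $A=F/d$ is smooth.

Finally, for fixed $d>0$ we have $A(\cdot,d,0)\to1$ as $\varepsilon_0\to0$. With the $C^1$ bound, this gives $A(\cdot,0,0)\ge\frac12$. ∎

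### 2.4. A Sard-type lemma

The next lemma requires no compatibility between the polynomials and no bound on their coefficients.

**Lemma 2.3.** *There is $N=N(n,D)$ with the following property. Let $S\subset\mathbb R^n\times\mathbb R$. Suppose that for each $z\in S$ there is a polynomial $P_z$ of degree at most $D$ with*
$$\nabla_{x',t}P_z(z)=e_t,\qquad|P_z|\le\delta\ \text{ on }S.$$
*Then among any $N+1$ points of $S$, two have times differing by at most $N\delta$. In particular, $\pi_t(S)$ is covered by $N$ intervals of length $2N\delta$.*

*Proof.* We may assume that $S$ is finite. Among the $P_z$, choose a basis $P_1,\dots,P_m$ of their span whose determinant has maximal modulus. Then $m\le C(n,D)$. By Cramer's rule, each $P_z$ is a combination of the $P_j$ with coefficients in $[-1,1]$. Hence $S$ is contained in
$$Z=\Big\{z:\ |P_j(z)|\le\delta\ \ \forall j,\quad e_t=\sum a_j\nabla P_j(z)\text{ for some }a\in[-1,1]^m\Big\}.$$

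These sets form a semialgebraic family, parametrized by $\delta$ and the coefficients of the $P_j$. We use definable choice, $C^1$ cell decomposition and uniform finiteness [vdD98, Chapters 3, 6, 7]. They give a section $\zeta:\pi_t(Z)\to Z$ of $\pi_t$, and a partition of $\pi_t(Z)$ into at most $C(n,D)$ points and intervals. On each interval, $\zeta$ is $C^1$ and every $P_j\circ\zeta$ is monotone. There
$$1=e_t\cdot\zeta'\le\sum_j|(P_j\circ\zeta)'|,$$
so the interval has length at most $2m\delta$. ∎

## 3. Linear estimates around slender contact sets

In Sections 3–6 we argue along a sequence $\kappa\to0$. All objects depend on the index of the sequence, which is omitted, while constants $c,C$ do not. Put
$$L=|\log\kappa|^2.$$

We write $a\lessapprox b$ if, for every $\varepsilon>0$, eventually $a\le\kappa^{-\varepsilon}b$. This is understood uniformly in the points, scales and weights involved, but not in the order of derivatives. We write $a\approx b$ if $a\lessapprox b\lessapprox a$. Thus $L\approx1$, while $e^{-cL}$ is smaller than every power of $\kappa$.

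A sequence of closed thin sets $\Lambda$ is *slender at scale $r$* if, up to subsequences, the sets $\{(x/r,t/r^2):(x,t)\in\Lambda\}$ accumulate only on $V\times\mathbb R$, for an $(n-1)$-dimensional linear subspace $V$ of the thin space. Note that $V$ has codimension two in $\mathbb R^{n+1}$.

**Lemma 3.1.** *Let $\theta\ge0$ be caloric in $\mathscr C_{r_+}\setminus\Lambda$, and let $m(r)=\inf_{\mathscr C_r}r\theta/|x_{n+1}|$. Let $r_-\ge0$, and suppose that $\Lambda$ is slender at every scale $r$ with $r_-/r\to0$ and $r/r_+\to0$. Then*
$$m(r)\gtrapprox m(r_+)\quad\text{for }\max\{r_-,\kappa^Cr_+\}\le r\le r_+.$$

*Proof.* We always have $m(\lambda r)\ge\lambda m(r)$ for $\lambda\le1$. Fix $\lambda\le\frac14$, rescale to $r=1$, and suppose that $\Lambda\cap\mathscr C_1\subset\{\operatorname{dist}(x,V)<\delta\}$. Let $\psi$ be caloric in $\mathscr C_1$ with boundary values $|x_{n+1}|$. Then $\psi\le1$, and $\psi\ge c$ in $\mathscr C_{1/2}$. By comparison,
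$$\theta\ge m(1)\Big(\psi-\frac{\log(2/\operatorname{dist}(x,V))}{\log(2/\delta)}\Big)\quad\text{where }\operatorname{dist}(x,V)>\delta.$$
If $\delta\le\delta(\lambda)$, this gives $\theta\ge cm(1)/2$ in $\mathscr C_{2\lambda}\cap\{|x_{n+1}|\ge\lambda\}$. By Hopf's lemma, $m(\lambda)\ge c'm(1)$, with $c'$ independent of $\lambda$.

By slenderness, this step eventually applies at all scales in $[C_\lambda r_-,r_+/C_\lambda]$. Iterating, $m(r)\ge c_\lambda(r/r_+)^{\log c'/\log\lambda}m(r_+)$. The exponent tends to zero with $\lambda$. ∎

Put $\Theta(x)=1+|x_{n+1}|^{-1/2}$. Over bounded time intervals its heat potential is bounded.

**Lemma 3.2.** *Let $w$ be continuous and locally uniformly bounded on an open set. Suppose that it satisfies (2.1) with $g=o(1)\Theta$ on compact subsets, where $\Lambda$ is a union of two sets slender at scale $1$. Then a subsequence converges to a caloric function $w_\infty$, in $L^1_{\rm loc}$ and locally uniformly off the thin space. If $(w_\infty)_+\equiv0$, then $w_+\to0$ locally uniformly, and likewise for negative parts.*

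*Proof.* Away from two subspaces of codimension two, $w$ is locally a caloric function plus $o(1)$. This gives convergence there, and such subspaces are removable for bounded caloric functions. Each of $w_\pm$ is locally a subcaloric function plus $o(1)$. The last assertion thus follows from the $L^1$–$L^\infty$ estimate. ∎

In the next lemma, and in Section 5, we write $r=\sqrt{-t}$ and $y=x/r$.

**Lemma 3.3.** *Fix $\lambda\ge1$. Let $\kappa^C\le r_-\le r_+\le1$, and let $\omega(r)=Ar^2+Br$ with $A,B\ge0$ and $A+B\ge\kappa^C$. Let $\Lambda$ be a union of two sets slender at every scale in $[Lr_-,r_+/L]$. Let $w$ be continuous on*
$$\mathcal R=\{r_-\le r\le r_+,\ |y|\le2\lambda L\},$$
*with $|w|\le\kappa^{-C}$, and let it satisfy (2.1) with $g\lessapprox r^{-2}\omega(r)\Theta(y)$. Suppose that $|w|\lessapprox\omega(r)$ where $r\le Lr_-$ or $r\ge r_+/L$. Then*
$$|w|\lessapprox\omega(r)\quad\text{in }\mathcal R\cap\{|y|\le\lambda L\}.$$

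*Proof.* Multiplying $\omega$ by a factor $\approx1$, we may assume the hypotheses with $\le$ in place of $\lessapprox$. Fix $\varepsilon\in(0,\frac12)$ and put
$$\omega_\varepsilon=r_-^{-\varepsilon}(Ar^{2-\varepsilon}+Br^{1+\varepsilon}),\qquad\Phi(y)=3+|y|^4-\tfrac43|y_{n+1}|^{3/2}+e^{|y|-\lambda L}.$$
Then $\omega\le\omega_\varepsilon\le r_-^{-2\varepsilon}\omega$ and $\Phi\ge1$. For $|y|\ge R_0(n)$,
$$-\mathbf H(\omega_\varepsilon\Phi)\ge r^{-2}\omega_\varepsilon\big(\tfrac12y\cdot\nabla\Phi-\Delta\Phi-\Phi\big)\ge r^{-2}\omega_\varepsilon\Theta.$$
Let $E$ be the maximum of $|w|/\omega_\varepsilon$ on $\mathcal R\cap\{|y|\le R_0\}$. On the lateral boundary of $\mathcal R$ we have $\Phi\ge e^{\lambda L}$. So the maximum principle, applied to $w_\pm$ in $\{|y|\ge R_0\}$, gives

$$|w|\le(1+E)\,\omega_\varepsilon\Phi\quad\text{in }\mathcal R.\tag{3.1}$$

Since $\varepsilon$ is arbitrary, it suffices to show that $E$ is bounded.

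Suppose that $E\to\infty$. Then the maximum is attained at a scale $r_*\in[Lr_-,r_+/L]$. By (3.1) and Lemma 3.2, the functions $w(r_*\cdot)/(E\omega_\varepsilon(r_*))$ subconverge to a caloric function in $\{t<0\}$ with
$$|w_\infty|\le C\max\{r^{1+\varepsilon},r^{2-\varepsilon}\}(1+|y|^4).$$
Each Hermite coefficient of degree $j$ of $y\mapsto w_\infty(ry,-r^2)$ is a multiple of $r^j$. Letting $r\to0$ if $j\le1$, and $r\to\infty$ if $j\ge2$, we get $w_\infty\equiv0$. The convergence is then locally uniform, by Lemma 3.2. But the rescaled functions have modulus one somewhere on $\overline{B_{R_0}}\times\{-1\}$, a contradiction. ∎

## 4. The regularity scale

In this section we show that the free boundary is quantitatively regular behind an almost singular point.

A sequence of model solutions $v$ in $\mathbb R^{n+1}\times(-16,16)$ is *admissible* if
$$|v|\le C(1+|x|^2),\qquad v\to p\in\mathcal P_2^+\setminus\{0\}\text{ locally uniformly},\qquad\partial_tv\gtrapprox|x_{n+1}|\text{ in }\mathscr C_2.$$
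For $z\in\Gamma(v)\cap\mathscr C_1$ and $r\le1$, define
$$\mathcal N(z,r)=\frac12\log_2\frac{H(2r,v^z)}{H(r,v^z)},\qquad\rho(z)=\sup\big(\{0\}\cup\{r\le1:\mathcal N(z,r)\le\tfrac74\}\big).$$
We call $\rho(z)$ the *regularity scale*. Fix $M\ge4$ and put $\rho_0=\kappa^M$. For fixed $\lambda\ge1$, let
$$\Omega_\lambda=\Big\{(x,-r^2):\ \frac{\rho_0}{\lambda\kappa}\le r\le\lambda\kappa,\ |x|\le\lambda Lr\Big\}.$$

**Proposition 4.1.** *Let $v$ be admissible, and let $z_0\in\Gamma(v)\cap\mathscr C_{\kappa^2}$ satisfy $\rho(z_0)\le\rho_0$. If $z=z_0+(a,-r^2)\in\Gamma(v)$ and $(a,-r^2)\in\Omega_\lambda'$, then $\rho(z)\approx r$.*

We first describe $v$ above and below the regularity scale.

**Lemma 4.2.** *Let $v$ be admissible and $z\in\Gamma(v)\cap\mathscr C_1$.*

*i) $\Lambda(v^z)$ is slender at every scale $r\to0$ with $\rho(z)/r\to0$.*

*ii) If $\kappa^C\le r\le1$ and $\rho(z)\lessapprox r$, then $H(r,v^z)^{1/2}\approx r^2$, and in $\mathscr C_r$*
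$$|v^z|+r|\nabla v^z|+r^2\partial_tv^z\lessapprox r^2,\qquad\partial_tv^z\gtrapprox|x_{n+1}|/r.$$

*iii) There is $c_1\in(0,\frac12)$ such that, eventually, the following holds for $0<r\le c_1\rho(z)$. Up to a rotation and a dimensional factor, $v^z(r\,\cdot)/H(r,v^z)^{1/2}$ satisfies the hypothesis of Lemma 2.2.*

*Proof.* By (Z2), $\mathcal N(z,\cdot)$ is nondecreasing and at least $\frac32$. For any translate of $p$, the function $H$ is a quadratic polynomial in $r^2$ with nonnegative coefficients. Hence $\mathcal N(z,1)\le2+o(1)$ and $c\le H(1,v^z)\le C$.

Since $|v|$ is subcaloric, the heat kernel bound and the Cauchy–Schwarz inequality give $|v^z|\le CH(s,v^z)^{1/2}$ in $\mathscr C_{s/2}$. Therefore the functions $v^z(r\,\cdot)/H(r,v^z)^{1/2}$ are bounded by $C(1+|x|+|t|^{1/2})^3$. By (Z1) they subconverge to nonzero model solutions, and $H$ passes to the limit. By (2.1), a limit is determined by its values for $t<0$.

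Suppose that $r\to0$ and $\rho(z)/r\to0$. By monotonicity and the pigeonhole principle, $(\rho(z),r]$ contains intervals $[r'/K,Kr']$, with $K\to\infty$, on which the oscillation of $\mathcal N$ tends to zero. By (Z2), a limit at scale $r'$ is homogeneous, of degree in $[\frac74,2]$. By (Z3) the degree is $2$. Thus $\mathcal N(z,sr)\to2$ for every fixed $s$, and the limits at scale $r$ belong to $\mathcal P_2^+\setminus\{0\}$. This proves i).

If $r/\rho(z)\to0$, the same argument on $[r,\rho(z)]$ shows that $\mathcal N(z,sr)\to\frac32$. The limits are then rotated multiples of $v_*$, and iii) follows by contradiction.

We have also shown that for each $\varepsilon>0$, eventually $|\mathcal N(z,r)-2|\le\varepsilon$ for $C_\varepsilon\rho(z)\le r\le1$. At all other scales $\frac32\le\mathcal N\le3$. Summing over dyadic scales gives the estimate for $H$ in ii). The upper bounds follow from (Z1), and the lower bound from i) and Lemma 3.1. ∎

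**Lemma 4.3.** *Let $z,z'\in\Gamma(v)\cap\mathscr C_{1/2}$ be at parabolic distance at most $\delta\le 1$, and let $r_-\ge\max\{\rho(z),\rho(z'),\kappa^C\}$. Then*
$$\|v^z-v^{z'}\|_{L^\infty(\mathscr C_s)}\lessapprox\delta s^2+r_-s\quad\text{for }r_-\le s\le1.$$

*Proof.* Put $w=v^z-v^{z'}$ and $\omega(s)=\delta s^2+r_-s$. For $s\approx1$ the claim follows from $|w|\le C\delta$. For $s\approx r_-$ it follows from Lemma 4.2 ii). So we may assume $r_-\le r_+:=L^{-2}$ and apply Lemma 3.3, with $\lambda=1$. It gives $|w(x,-4s^2)|\lessapprox\omega(s)$ for $|x|\le2Ls$ and $r_-\le s\le r_+/2$. Since $|w|$ is subcaloric with quadratic growth, this bound propagates to $\mathscr C_s$, with an error $Ce^{-cL^2}$. ∎

*Proof of Proposition 4.1.* Suppose first that $\rho(z)\ge L^2r$ along a subsequence. By Lemma 4.2 iii), the contact set fills a fixed fraction of the thin cylinder of radius $c_1L^2r$ about $z$. This contradicts Lemma 4.2 i) at $z_0$. Hence $\rho(z)\lessapprox r$.

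Suppose next that $\rho(z)\le r_-:=\kappa^\sigma r$ along a subsequence, for a fixed $\sigma\in(0,1)$. Eventually $\rho(z_0)\le r_-$ as well. Put
$$\omega(s)=rs^2+r_-s,\qquad\psi=a\cdot\nabla_{x'}v^{z_0}-r^2\partial_tv^{z_0}.$$
By Lemma 4.3, for $r_-\le s\le1$,

$$\Big|\int_0^1\psi\big(\cdot+\nu(a,-r^2)\big)\,d\nu\Big|=|v^z-v^{z_0}|\lessapprox\omega(s)\quad\text{in }Q_s.\tag{4.1}$$

Also $\|\psi\|_{L^\infty(Q_1)}\lessapprox r$, and $|\psi|$ is subcaloric, by (2.1) for difference quotients.

We claim that $\|\psi\|_{L^\infty(Q_s)}\lessapprox\omega(s)$ for $L^2r\le s\le1$. Otherwise, the supremum of the quotient is at least $\kappa^{-\varepsilon}$ along a subsequence. Choose $s$ attaining half of the supremum. Then $s\to0$, and $\psi_*=\psi(s\,\cdot)/\|\psi\|_{L^\infty(Q_s)}$ is bounded in $Q_4$. It is caloric, hence equicontinuous, off the thin space. The rescaled shift $(a/s,-r^2/s^2)$ tends to zero, so (4.1) gives $\psi_*\to0$ in $L^1(Q_2)$. As $|\psi_*|$ is subcaloric, this contradicts $\|\psi_*\|_{L^\infty(Q_1)}=1$.

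The claim and $r\le\lambda\kappa$ give $|\psi|\lessapprox\kappa^\sigma r^2$ in $Q_r$. At the point $(r_-e_{n+1},0)$, Lemma 4.2 ii) gives $\partial_tv^{z_0}\gtrapprox1$ and $|a\cdot\nabla_{x'}v^{z_0}|\lessapprox rr_-$. Hence $r^2\lessapprox\kappa^\sigma r^2$, which is false. ∎

## 5. Polynomial relations among almost singular points

The following proposition is the central step.

**Proposition 5.1.** *Let $v$ be admissible, and let $S\subset\Gamma(v)\cap\mathscr C_{\kappa^2}$ be a finite set on which $\rho\le\rho_0=\kappa^M$. There is $D=D(M)$ such that, for each $z_0\in S$, some polynomial $P$ of degree at most $D$ satisfies*
$$\nabla_{x',t}P(z_0)=e_t,\qquad|P|\lessapprox\rho_0\ \text{ on }S.$$

Call a function *tame* if it and each of its derivatives are $\lessapprox1$. On a box with sides $\approx1$, we have $\|F\|_{C^j}\lessapprox\|F\|_{C^0}^{1-j/m}\|F\|_{C^m}^{j/m}$ for every $m>j$. Letting $m$ be large, we obtain

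$$F\text{ tame},\quad|F|\lessapprox\delta,\quad\delta\ge\kappa^C\quad\Longrightarrow\quad|D^jF|\lessapprox\delta\ \text{ for every }j.\tag{5.1}$$

*Proof.* Translate so that $z_0=0$. Then $S\subset\mathscr C'_{2\kappa^2}$. Write
$$\theta=\partial_tv,\qquad\tau_z(x')=\sup\{t:v^z(x',0,t)=0\}.$$
Every estimate below is asserted in $\Omega_\lambda$ for *every* fixed $\lambda$. We may therefore enlarge $\lambda$ whenever we use an earlier estimate.

*Step 1: Charts.* Let $z\in S$, let $(\bar x',\bar t)\in\Gamma(v^z)\cap\Omega_\lambda$, and freeze a number $r$ comparable to $\sqrt{-\bar t}$. By Proposition 4.1 and Lemma 4.2, Lemma 2.2 applies at this point, at a scale $\approx r$, with amplitude $\approx r^2$ and $m\gtrapprox1$. So we can solve $x_n=g(x'',t)$ for $t$.

We obtain a small $\mu\approx1$ such that, for $|x'-\bar x'|\le\mu r$, the free boundary is the graph of $\tau_z$, and $\tau_z/r^2$ is a tame function of $x'/r$. Moreover, for $d\le\mu$,

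$$v^z=r^2d^{3/2}A_z(x'/r,d,\vartheta),\qquad\text{where }\ \frac{t-\tau_z(x')}{r^2}+i\frac{|x_{n+1}|}r=de^{i\vartheta},\tag{5.2}$$

with $A_z$ tame and $A_z(\cdot,0,0)\gtrapprox1$. Indeed, the complex coordinate of Lemma 2.2 equals $d(a_1\cos\vartheta+ia_2\sin\vartheta)$, where $a_1,a_2$ are tame and $\gtrapprox1$. We call (5.2) an *edge chart*.

Points of $\Omega_\lambda$ outside the half-size edge charts are at parabolic distance $\gtrapprox r$ from $\Gamma(v^z)$. Near them, $v^z/r^2$ is tame in $(x/r,t/r^2)$ on each closed side of the thin space. This follows from Lemma 4.2 ii) and interior and flat boundary estimates.

*Step 2: Matching the free boundaries.* In $\Omega_\lambda$ we have $\rho_0/r\le\lambda\kappa$. For $z\in S$, Lemma 4.3 gives $|v^z-v|\lessapprox\kappa r^2$ in $\mathscr C_{L^2r}$. By (2.2) and Lemma 4.2 ii), for $|x'|\le\lambda Lr$ the truncations of $\tau_z$ and $\tau_0$ to $[-4r^2,0]$ differ by $\lessapprox\kappa r^2$.

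Fix $\chi\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$. We may assume that $\chi(t/\tau_0)=1$ in the edge charts of $v$. Define
$$\xi_z=(\tau_z-\tau_0)(x')\,\chi\big(t/\tau_0(x')\big),\qquad U_z(x,t)=v^z(x,t+\xi_z),$$
$$W_z=U_z-v,\qquad w_z=W_z-\xi_z\theta,$$
with $\xi_z=0$ unless $2t<\tau_0<t/2$.

The function $\xi_z/r^2$ is tame in $(x'/r,t/r^2)$, and $U_z$ has the same contact set as $v$. In an edge chart of $v$ we have $U_z=r^2d^{3/2}A_z(x'/r,d,\vartheta)$, where $d,\vartheta$ are now the coordinates *of $v$*. Away from the edge, $U_z/r^2$ is tame. The function $w_z$ is continuous and vanishes on $\Lambda(v)$, and

$$|w_z|\lessapprox\kappa r^2.\tag{5.3}$$

Drop the index $z$ and put $J=1+\xi_t$. Off $\Lambda(v)$, the chain rule gives
$$J^3\Delta U-J^2\big(U_t+2\nabla\xi\cdot\nabla U_t+U_t\Delta\xi\big)+J\big(|\nabla\xi|^2U_{tt}+2U_t\nabla\xi\cdot\nabla\xi_t\big)-|\nabla\xi|^2\xi_{tt}U_t=0.$$
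Insert $U=v+W$. The terms of degree zero in $(\xi,W)$ cancel, and those of degree one add up to $\mathbf H(W-\xi\theta)$.

To describe the other terms, fix $(x,t)\in\Omega_\lambda$ with $x_{n+1}\ne0$. An *observable* at $(x,t)$ is one of the following functions of $z\in S$:
$$r^{|\alpha|+2j-2}\,\partial_x^\alpha\partial_t^j\xi_z(x',t),\qquad\Theta(y)^{-1}r^{|\alpha|+2j-2}\,\partial_x^\alpha\partial_t^jW_z(x,t),\qquad|\alpha|+j\le2.$$
By Step 1, the corresponding scaled derivatives of $v$ are $\lessapprox\Theta(y)$. The equation above is scale invariant and linear in $U$. Hence

$$\mathbf Hw_z=\text{a fixed finite sum of products of two, three or four observables},\tag{5.4}$$

with coefficients that are independent of $z$ and $\lessapprox\Theta(y)$.

*Step 3: $w$ controls the observables.* A *weight* is a vector $c\in\mathbb R^S$ with $\sum|c_z|\le1$. For any family $X_z$, write $X_c=\sum c_zX_z$. Put
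$$\delta_m(r)=\kappa^m+\rho_0/r.$$
We claim that

$$|w_c|\lessapprox r^2\delta_m\quad\Longrightarrow\quad|X_c|\lessapprox\delta_m\ \text{ for every observable }X.\tag{5.5}$$

In an edge chart of $v$, put $\eta=r^{-2}\sum c_z(\tau_z-\tau_0)$ and $B=\sum c_z(A_z-A_0)$. Both are tame. On the ray $\vartheta=0$, $d=s^2$,
$$r^{-2}w_c=s^3B-\eta\big(\tfrac32sA_0+s^3\partial_dA_0\big).$$
This is a tame function of $s$. By (5.1), its derivative at $s=0$ is $\lessapprox\delta_m$. Since $A_0(\cdot,0,0)\gtrapprox1$, we get $|\eta|\lessapprox\delta_m$. By (5.1) the same holds for the derivatives of $\eta$. This proves the claim for the observables involving $\xi$.

It follows that $|W_c|\le|w_c|+|\xi_c|\theta\lessapprox r^2\delta_m$. Away from the edge we conclude by (5.1). In an edge chart, $r^{-2}W_c=s^3B(\cdot,s^2,\vartheta)$. Applying (5.1) to the third derivative in $s$, and then Taylor's formula, we get $|B|\lessapprox\delta_m$. Again the same holds for the derivatives of $B$. So the scaled Cartesian derivatives of $W_c$ of order at most two are $\lessapprox\delta_md^{-1/2}\lessapprox\delta_m\Theta(y)$. This proves (5.5).

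By (5.3), and (5.5) with $m=1$, every observable satisfies

$$|X_z|\lessapprox\kappa\quad\text{for all }z\in S.\tag{5.6}$$

*Step 4: The largest scales.* Let $r\ge\kappa/L$. Then $w_z(x,t)$ makes sense for every $z=(a,b)\in\mathscr C'_{2\kappa^2}$, because $\tau_z=\tau_0(\cdot+a)-b$ and $|a|/r+|b|/r^2\lessapprox\kappa$.

For fixed $(x,t)$, the function $w_z/r^2$ is tame in $(a/r,b/r^2)$. This is clear away from the edge. In an edge chart it follows from $U_z=r^2d^{3/2}A_0((x'+a)/r,d,\vartheta)$, where $d$ and $\vartheta$ do not depend on $z$. In the differential of $w_z$ at $z=0$, the terms containing $\xi$ cancel.

Let $\mathcal V_D$ be the space of polynomials in $z$ of degree at most $D$ that vanish at $0$. Let $\mathcal V_D^2$ be the subspace of those whose gradient also vanishes at $0$. By Taylor's formula, for each fixed $D\ge1$ and each $(x,t)$ with $r\ge\kappa/L$, there is $P\in\mathcal V_D^2$ with

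$$|w_z-a\cdot\nabla_{x'}v-b\,\theta-P(z)|\lessapprox\kappa^{D+1}r^2\quad\text{for all }z=(a,b)\in S.\tag{5.7}$$

*Step 5: Induction.* We measure distances in the maximum norm on $S$. By duality, the distance from $X$ to a subspace $\mathcal V$ is the maximum of $X_c$ over the weights $c$ that annihilate $\mathcal V$. Put $D_m=4^{m-1}$. We claim that for each $m\ge1$ and every observable,

$$\operatorname{dist}(X,\mathcal V_{D_m})\lessapprox\delta_m(r).\tag{5.8}$$

For $m=1$ this is (5.6). Assume it for $m$. By (5.6), the approximating polynomials are $\lessapprox\kappa$ on $S$. So a product of two, three or four observables is at distance $\lessapprox\kappa\delta_m\le\delta_{m+1}$ from $\mathcal V^2_{D_{m+1}}$. By (5.4),

$$|\mathbf Hw_c|\lessapprox\delta_{m+1}(r)\Theta(y)\ \text{ off }\Lambda(v),\quad\text{whenever }c\perp\mathcal V^2_{D_{m+1}}.\tag{5.9}$$

Now let $c\perp\mathcal V_{D_{m+1}}$. We apply Lemma 3.3 to $w_c$ in $\mathcal R=\Omega_{2\lambda}$, with
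$$\omega(r)=r^2\delta_{m+1}=\kappa^{m+1}r^2+\rho_0r.$$
Slenderness follows from Lemma 4.2 i), and (2.1) from (5.9). At the largest scales, $|w_c|\lessapprox\omega$ by (5.7). At the smallest scales, $r\approx\rho_0/\kappa$, so (5.3) gives $|w_c|\lessapprox\kappa r^2\approx\rho_0r$.

The lemma yields $|w_c|\lessapprox r^2\delta_{m+1}$ in $\Omega_\lambda$. By (5.5) and duality, (5.8) holds for $m+1$.

*Step 6: Conclusion.* Take $m=\lceil M\rceil$ and $D=D_{m+1}$. Let $c$ be a weight that annihilates $\mathcal V_D^2$, and put
$$(a,b)=\sum c_zz,\qquad\widetilde w=w_c-a\cdot\nabla_{x'}v-b\,\theta.$$
The function $\widetilde w$ is continuous and bounded in $\Omega_1$, and it vanishes on $\Lambda(v)$. By (5.7), $|\widetilde w|\lessapprox\rho_0$ at $r=\kappa$. By (5.9), it satisfies (2.1) with $g\lessapprox\rho_0r^{-1}\Theta(y)$. The heat potential of $r^{-1}\Theta(y)$ is at most
$$C\int_{-1}^t\big(|s|^{-1/2}+|s|^{-1/4}(t-s)^{-1/4}\big)\,ds\le C.$$
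On $\{|y|=L\}$, $|\widetilde w|$ is dominated by the supercaloric function $Ce^{-L/(n+1)}r^{-2}\sum_i\cosh y_i$. The maximum principle therefore gives $|\widetilde w|\lessapprox\rho_0$ at the point $y=e_{n+1}$, $r=\rho_0/\kappa$.

At that point, (5.3) and Lemma 4.2 ii) give
$$|w_c|\lessapprox\rho_0,\qquad|a\cdot\nabla_{x'}v|\lessapprox\kappa^2r\le\rho_0,\qquad\theta\gtrapprox1.$$
Hence $|b|\lessapprox\rho_0$. By duality, there is $P_1\in\mathcal V_D^2$ with $|t-P_1|\lessapprox\rho_0$ on $S$. Take $P=t-P_1$. ∎

## 6. The times of quadratic points

We now transfer Proposition 5.1 to solutions of (1.1).

**Proposition 6.1.** *Let $u$ solve (1.1), with $\varphi$ satisfying (1.2). Let $K\subset\Gamma_2\cap\{t<0\}$ be compact, and let $\varepsilon>0$. There are $N$ and $h_0>0$ such that, for $\bar z\in K$ and $h<h_0$, the set $\pi_t(K\cap(\bar z+\mathscr C_h))$ is covered by $N$ intervals of length $2h^{\ell-\varepsilon}$.*

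*Proof.* Given $h$ and $M$, define $R$ and $\kappa$ by
$$R\kappa^2=2h,\qquad R^{\ell-2}=\kappa^{M+1}.$$
Fix $M\ge4$ so large that $R^2\kappa^{M-1}=R^\ell\kappa^{-2}\le h^{\ell-\varepsilon}$ for small $h$. Let $N=N(n,D(M))$ be given by Lemma 2.3.

If the statement fails, there is a sequence $h\to0$, with centres $\bar z\in K$, such that $K\cap(\bar z+\mathscr C_h)$ contains $N+1$ points whose times are more than $h^{\ell-\varepsilon}$ apart. Put $w=R^{-2}\widetilde u_{\bar z}(R\,\cdot)$, and let $S_0\subset\mathscr C'_{\kappa^2/2}$ be the set of rescaled points.

By (K2), along a subsequence, $w\to p\in\mathcal P_2^+\setminus\{0\}$ locally uniformly in $\{t\le0\}$, and $|w(x,-16)|\le C_0(1+|x|^2)$ in $B_L$. For $|x|<L$, $w$ is an $f$-solution with
$$|f|\le e:=C(LR)^{\ell-2}\approx\kappa^{M+1}.$$
By (K2), the contact set of $u$, centred at points of $K$, is slender at all scales tending to zero. So (K1) and Lemma 3.1 give $\partial_tw\gtrapprox|x_{n+1}|$ in $\mathscr C_4$.

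*Step 1: Replacement by a model solution.* Let $q=C_1(|x|^2-L^2/4)$, with $C_1$ large compared with $C_0$. Define
$$v_0=\max\{w(\cdot,-16)+ex_{n+1}^2,\ q\}\ \text{ in }B_L,\qquad v_0=q\ \text{ outside }B_L.$$
The maximum equals its first entry in $B_{L/4}$ and its second entry near $\partial B_L$. Since $\partial_tw\ge0$, the function $v_0$ is subharmonic off $\{v_0=0\}'$. It is nonnegative on the thin space, and $|v_0|\le C(1+|x|^2)$.

Let $v$ be the $0$-solution of quadratic growth with $v(\cdot,-16)=v_0$, obtained by solving on large balls. Comparison gives $v\ge v_0$, and then $\partial_tv\ge0$. Since $|v-p|$ is subcaloric, $v\to p$ locally uniformly.

By (2.1), we may compare $(v-w)_\pm$ in $B_{L/4}\times(-16,16)$ with
$$e\big(x_{n+1}^2+3(t+16)\big)+\kappa^{-C}\exp(t-cL)\sum_i\cosh x_i.$$
This gives $|v-w|\le Ce$ in $\mathscr C_4$. Off the thin space, $\partial_t(v-w)$ is caloric, hence locally $O(e)$. With Hopf's lemma, we get $\partial_tv\gtrapprox|x_{n+1}|$ in $\mathscr C_2$. Thus $v$ is admissible.

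Let $z=(x',t)\in S_0$. By (K1), $w(x',0,s)>0$ exactly when $s>t$. By (2.2), the last contact time $\hat t$ of $v$ at $x'$ satisfies

$$|\hat t-t|\lessapprox e.\tag{6.1}$$

So $\hat z:=(x',\hat t)\in\Gamma(v)\cap\mathscr C_{\kappa^2}$.

*Step 2: We have $\rho(\hat z)\lessapprox e$.* We may assume that $\rho(\hat z)\ge e$. Put $\phi=v^{\hat z}-w^z$ and $r_-=\min\{L\rho(\hat z),\frac12\}$. By Step 1, $|\phi|\lessapprox e$ in $\mathscr C_{1/2}$. Fix $\sigma\in(0,1)$. We claim that eventually

$$\max_{r_-\le r\le1/2}r^{\sigma-1}\|\phi\|_{L^\infty(\mathscr C_r)}\le\kappa^{-\sigma}e.\tag{6.2}$$

Otherwise, along a subsequence, the maximizing scale $r$ tends to zero. Both contact sets are slender at this scale. By Lemma 3.2, $\phi(r\,\cdot)/\|\phi\|_{L^\infty(\mathscr C_r)}$ subconverges to a nonzero caloric function in $\mathbb R^{n+1}\times\mathbb R$. The limit has sublinear growth, so it is a constant.

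Suppose the constant is positive. By Lemma 3.2, the negative parts tend to zero locally uniformly. Fix a large index. By continuity, for all sufficiently small $s>0$, Lemma 2.1 applies to the rescaling of $v^{\hat z}(x,t-s)-w^z(x,t)$. Evaluating at $(0,s)$ gives $0=v(\hat z)\ge w^z(0,s)>0$, which is absurd. A negative constant is excluded by exchanging the two solutions. This proves (6.2).

Since $\sigma$ is arbitrary, $|\phi|\lessapprox e\rho(\hat z)$ in $\mathscr C_{r_-}$. On the other hand, by Lemma 4.2 iii), $v^{\hat z}(\cdot,0)$ vanishes on a thin ball of radius $c\rho(\hat z)$ inside $B'_{c_1\rho(\hat z)}$. By (K2), the supremum of $w^z(\cdot,0)$ on that ball is at least $c\rho(\hat z)^2$. Hence $\rho(\hat z)\lessapprox e$.

*Step 3: Conclusion.* Eventually $\rho(\hat z)\le\kappa^M$ for all $z\in S_0$. By Proposition 5.1 and Lemma 2.3, two of the times $\hat t$ differ by $\lessapprox\kappa^M$. By (6.1), the corresponding original times eventually differ by less than $R^2\kappa^{M-1}\le h^{\ell-\varepsilon}$. This is a contradiction. ∎

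## 7. Solutions with prescribed singular points

This section contains the construction behind Theorem 1.2.

**Proposition 7.1.** *Let $T\in C_c^{k-1,\gamma}(B'_{1/2})$ have sufficiently small $C^3$ norm. There is a solution of (1.1), with $\varphi$ satisfying (1.2), such that*
$$\nabla T(x_0')=0,\quad D^2T(x_0')=0\quad\Longrightarrow\quad\big(x_0',T(x_0')-\tfrac12\big)\in\Sigma.$$
*If $T$ is smooth, so is $\varphi$.*

*Proof.* We work near $t=0$ and translate time at the end. For a small $\varepsilon=\varepsilon(n)$, we may assume that $|T|+|\nabla T|\le\varepsilon$, and that $|T(x')-T(x_0')|\le\varepsilon|x'-x_0'|^3$ for every point $x_0'$ as in the statement.

*Step 1: The ice density.* Let $\mu$ be a $1$-Lipschitz function on $\mathbb R^n$ with $|\mu|\le2\varepsilon$. Let $b=b_\mu$ be the solution, bounded on finite time intervals, of
$$\mathbf Hb=0\ \text{ in }\{x_{n+1}>0\},\qquad\min\{b,\ \mu-t-\partial_{n+1}b\}=0\ \text{ on }\{x_{n+1}=0\},$$
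with $b=0$ for $t\le-2\varepsilon$. By comparison, $b\ge0$ and $\partial_tb\ge0$. A unit Neumann flux acting for a time $s$ produces a solution bounded by $C\sqrt s$. So comparison also gives, for $t\le2\varepsilon$,

$$b_\mu\le C\varepsilon^{3/2},\qquad|b_\mu-b_{\tilde\mu}|\le C\varepsilon^{1/2}\|\mu-\tilde\mu\|_\infty.\tag{7.1}$$

Where a bounded trace vanishes in a neighbourhood, the normal derivative of its caloric extension is the convolution of the trace with
$$\mathcal K(x',t)=t^{-1}(4\pi t)^{-(n+1)/2}e^{-|x'|^2/4t}\mathbf 1_{\{t>0\}}.$$
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\mathcal K_0=\chi(t/|x'|^{5/2})\mathcal K$. On its support, $|x'|^2/t\ge ct^{-1/5}$. Hence $\mathcal K_0$ is smooth, and all its derivatives are integrable on $\{t\le1\}$.

Thus $F_\mu=\mathcal K_0*(b_\mu|_{x_{n+1}=0})$ is smooth, and $\|F_\mu\|_{C^1(\{t\le2\varepsilon\})}\le C\varepsilon^{3/2}$. By (7.1), the map $\mu\mapsto T+F_\mu(\cdot,T(\cdot))$ preserves our class of functions and contracts the maximum norm. Its fixed point satisfies

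$$\mu(x')=T(x')+F(x',T(x')),\qquad F:=F_\mu,\qquad|\partial_tF|\le\tfrac12\ \text{ for }t\le2\varepsilon.\tag{7.2}$$

In particular $\mu\in C^{k-1,\gamma}$, and $\mu$ is smooth if $T$ is.

Let $\psi$ be harmonic in the upper half-space, with $\partial_{n+1}\psi=\mu$ on $B_2'$. By Schauder estimates, $\varphi=-\psi(\cdot,0)$ satisfies (1.2), and is smooth if $\mu$ is. The even extension of
$$u=tx_{n+1}+\tfrac16x_{n+1}^3+b-\psi$$
satisfies the conditions in (1.1), and $u-\varphi=b$ on the thin space.

*Step 2: The ice survives until the prescribed time.* Let $x_0'$ be as in the statement, and take it as the origin. Put $t_0=T(0)$ and $a=128\varepsilon$. We claim that for $h=1,\frac12,\frac14,\dots$

$$b(x',0,t)=0\quad\text{if }t\le t_0-a\max\{|x'|,h\}^3.\tag{7.3}$$

This is clear for $h=1$. Assume it for $h$, and let $I=(t_0-64ah^3,\,t_0-ah^3/8]$. To obtain it for $h/2$, it suffices to show that $b=0$ on $B_h'\times I$.

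Write $b=b_1+b_2$, the caloric extensions of the parts of the trace inside and outside $B'_{4h}$. Let $(x',t)\in B'_{2h}\times I$, and suppose that the trace of $b_2$ is positive at $(y',s)$. By (7.3),
$$t-s\le a\min\{8|x'-y'|^3,1\}\le|x'-y'|^{5/2}.$$
So the two kernels agree there, and $\partial_{n+1}b_2=\mathcal K_0*b_2\le F$ on $B_{2h}'\times I$. At points of this set where $b>0$, (7.2) gives

$$\partial_{n+1}b_1\ge\mu-t-F\ge\tfrac12(T-t)\ge ah^3/32.\tag{7.4}$$

Where $b=0$ we have $\partial_{n+1}b_1\ge0$, because $b_1\ge0$. Hence the even extension of $b_1$ is subcaloric in $B_{2h}\times I$. It is bounded by $1$, and it vanishes at the initial time by (7.3). Gaussian decay gives
$$b_1\le Ce^{-c/(ah)}\le C(ah)^4\quad\text{in }B_{3h/2}\times I.$$

Let $x_1'\in B_h'$. In $\{|x'-x_1'|<h/4,\ 0<x_{n+1}<h/4\}\times I$, compare $b_1$ with the harmonic function
$$\Psi=\frac{ah^2}{32n}\big(|x'-x_1'|^2-nx_{n+1}^2\big)+\frac{ah^3}{64}x_{n+1}.$$
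It is nonnegative, and at least $c(n)ah^4$ where $|x'-x_1'|=h/4$ or $x_{n+1}=h/4$. For small $\varepsilon$, a positive maximum of $b_1-\Psi$ would therefore be attained on the thin space, at a point where $b>0$. This is impossible, since there $\partial_{n+1}(b_1-\Psi)>0$ by (7.4). Hence $b(x_1',0,t)\le\Psi(x_1',0)=0$, and the claim follows.

*Step 3: The point is singular.* By Step 2, the contact set contains $\{t\le t_0-a|x'|^3\}$. Suppose that it contains a thin neighbourhood of $(0,t_0)$. Then, for $t$ slightly larger than $t_0$,
$$\mu(0)-t\ge\partial_{n+1}b(0,t)=(\mathcal K*b)(0,t)\ge F(0,t),$$
which contradicts (7.2). So $(0,t_0)$ is a free boundary point. Its blow-ups vanish on the whole thin space for $t<0$, so it is not regular. ∎

## 8. Proof of the main results

*Proof of Theorem 1.1.* We may ignore the time $t=0$. Consider a thin set $E$ and numbers $\nu\ge0$, $\beta>0$ with the following property. For each $\varepsilon>0$ there are $C_\varepsilon$ and coverings of $E$ by sets $E_i$ such that:

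- $E_i$ has spatial diameter at most $2h_i$, and $\sum h_i^{\nu+\varepsilon}$ is arbitrarily small;
- $\pi_t(E_i)$ is covered by $C_\varepsilon$ intervals of length $C_\varepsilon h_i^{\beta-\varepsilon}$.

Then $\dim_{\mathcal H}\pi_t(E)\le\nu/\beta$. If $\nu>\beta$ and $s=\nu-\beta+2\varepsilon$, then also
$$\int^*\mathcal H^s_\infty(E_t)\,dt\le C\sum h_i^{s+\beta-\varepsilon}=C\sum h_i^{\nu+\varepsilon}.$$
In that case $\dim_{\mathcal H}E_t\le\nu-\beta$ for almost every $t$.

By (K2) and Proposition 6.1, compact subsets of $\Gamma_2$ have this property with $(\nu,\beta)=(n-1,\ell)$.

For $\Gamma_3$ we use (K3), with $\alpha$ close to $\gamma$. Cover a compact part of the domain of $T$ by $Ch^{-n}$ balls of radius $h$. Apply Lemma 2.3 to the cubic points over each ball, taking for $P_z$ the function $t$ minus the Taylor polynomial of $T$ at the spatial position of $z$. Then $\delta=Ch^{k-1+\alpha}$. So $\Gamma_3$ locally has the property with $(\nu,\beta)=(n,\ell-1)$.

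The bounds for $\Gamma_3$ are the larger ones, and $n<\ell-1$ exactly when $n+1\le k$. The theorem follows from (K1) by taking countable unions. ∎

*Proof of Theorem 1.2.* Put $\beta=\ell-1$, and start from the unit cube of $\mathbb R^n$. Divide each cube of generation $j-1$ into $2^n$ equal cubes, and shrink these concentrically to side $2^{-j}/(j+1)$. The resulting cubes form generation $j$. Let $E$ be the limiting Cantor set.

For the cubes $Q$ of generation $j$, choose cutoffs $\chi_Q$ with disjoint supports, equal to $1$ near $Q$, and with $|D^i\chi_Q|\le C_i(2^jj^2)^i$. Given integers $m_j\in[1,n]$, label the children of each cube by $\iota(Q)\in\{0,\dots,2^{m_j}-1\}$, using each label equally often. Put
$$T=\sum_{j\ge1}\delta_j\sum_{Q\text{ of generation }j}\iota(Q)\chi_Q.$$
If $\sum\delta_j(2^jj^2)^\beta<\infty$, the series converges in $C^{k-1,\gamma}$. Then $\nabla T$ and $D^2T$ vanish on $E$, and $T(E)=\{\sum\iota_j\delta_j:0\le\iota_j<2^{m_j}\}$.

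If $n<\beta$, take $m_j=n$ and $\delta_j=j^{-2}(2^jj^2)^{-\beta}$. Since $\delta_{j+1}\le2^{-\beta}\delta_j$, the set $T(E)$ splits at stage $j$ into $2^{nj}$ pieces separated by $c\delta_j$. The mass distribution principle gives $\dim_{\mathcal H}T(E)\ge n/\beta$.

If $n>\beta$, choose the $m_j$ so that $M_j:=m_1+\dots+m_j=\beta j+\sqrt j+O(1)$, and take $\delta_j=2^{-M_j}$. Then $T(E)=[0,1]$. Each level set of $T|_E$ contains a uniformly branching Cantor set with $2^{nj-M_j}$ cubes in generation $j$. Its dimension is at least $n-\beta$.

Finally, $m_j=n$ and $\delta_j=2^{-(n+1)j^2}$ give a smooth $T$ with $T(E)$ uncountable.

In each case, rescale $T$ so that it is supported in $B'_{1/2}$ and small in $C^3$, and apply Proposition 7.1. Equality in i) follows from Theorem 1.1. ∎

*Proof of Theorem 1.3.* Letting $k\to\infty$ in Theorem 1.1 gives $\dim_{\mathcal H}\pi_t(\Sigma)=0$. It remains to show that $\Gamma$ is smooth near a regular point $z_*$ with $t<0$; [BSZ17] proves this for $\varphi\equiv0$. Near $z_*$ we have $\Lambda=\{x_n\le g(x'',t)\}$ with $g\in C^{1,\alpha}$, and we may assume that $\nabla_{x''}g=0$ at $z_*$.

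Fix $k$, and let $\Gamma\ni z\to z_*$ and $R\to0$. The truncated frequency of [DGPT17, Chapter 6] is monotone in the radius and tends to $3/2$ at $z_*$. By continuity in the centre at fixed radii, the frequency at $z$ tends to $3/2$ on all scales that tend to zero. As in the proof of Lemma 4.2, there are therefore $a\ge cR^2$ such that $w=a^{-1}\widetilde u_z(R\,\cdot)\to v_*$ locally uniformly. Moreover, $w$ is an $f$-solution in $\mathscr C_2$ with $|f|\le e:=CR^{k-2}$.

Let $v$ be the $0$-solution in $\mathscr C_2$ with parabolic boundary values $w+ex_{n+1}^2$. As in Section 6, $v$ is a model solution and $|v-w|\le Ce$. So Lemma 2.2 applies to $v$, for all $z$ near $z_*$ and all small $R$. Near the origin, $\partial_nv\ge0$, with a positive lower bound away from the thin space. Lemma 2.1 then gives
$$v(x-Ce\,e_n,t)\le w(x,t)\le v(x+Ce\,e_n,t)$$
in a fixed cylinder. Thus the two free boundary graphs differ by at most $Ce$.

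On a Euclidean ball of radius $R$, the graph for $v$ is within $Ce$ of its Taylor polynomial of degree $k$. Scaling back, $g$ is within $CR^{k-1}$ of a polynomial of degree $k$ on every Euclidean ball of radius $R^3$ near $z_*$. By Campanato's characterization of Hölder spaces, $g\in C^m$ near $z_*$ for $m<(k-1)/3$. Since $k$ and $z_*$ are arbitrary, the regular free boundary and its time slices are smooth. ∎

## References

[Ali89] S. Alinhac, *Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels*, Comm. Partial Differential Equations 14 (1989).

[BSZ17] A. Banerjee, M. Smit Vega Garcia, A. K. Zeller, *Higher regularity of the free boundary in the parabolic Signorini problem*, Calc. Var. Partial Differential Equations 56 (2017). Numbering as in arXiv:1601.02976.

[CCT26] M. Carducci, R. Colombo, C. Torres-Latorre, *The singular set in the thin Stefan problem*, arXiv:2610.10751.

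[CN13] J. Cheeger, A. Naber, *Quantitative stratification and the regularity of harmonic maps and minimal currents*, Comm. Pure Appl. Math. 66 (2013).

[Col25] G. Colombo, preprint (2025) on generic regularity for the Stefan problem in four space dimensions, as cited in [CCT26].

[DGPT17] D. Danielli, N. Garofalo, A. Petrosyan, T. To, *Optimal regularity and the free boundary in the parabolic Signorini problem*, Mem. Amer. Math. Soc. 249 (2017).

[vdD98] L. van den Dries, *Tame topology and o-minimal structures*, Cambridge University Press, 1998.

[FHW26] H. Fang, Y. Han, Z. Wang, *Structure of singular sets for mean convex mean curvature flows*, arXiv:2612.28123.

[FR21] X. Fernández-Real, X. Ros-Oton, *Free boundary regularity for almost every solution to the Signorini problem*, Arch. Ration. Mech. Anal. 240 (2021).

[FRS24] A. Figalli, X. Ros-Oton, J. Serra, *The singular set in the Stefan problem*, J. Amer. Math. Soc. 37 (2024).

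[Lon26] Z. Long, *Zero-dimensional singular times for parabolic obstacle problems with time-dependent diffusion*, arXiv:2612.18918.

[PS14] A. Petrosyan, W. Shi, *Parabolic boundary Harnack principles in domains with thin Lipschitz complement*, Anal. PDE 7 (2014).

[PZ19] A. Petrosyan, A. Zeller, *Boundedness and continuity of the time derivative in the parabolic Signorini problem*, Math. Res. Lett. 26 (2019).

[Sim83] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).

[Whi35] H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).

[Yom83] Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983).

[Zaa06] H. Zaag, *Determination of the curvature of the blow-up set and refined singular behavior for a semilinear heat equation*, Duke Math. J. 133 (2006).
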